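\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbb S}
\newcommand{\sK}{\mathsf K}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\interior}{\operatorname{int}}

\title{Lakes of Wada with optimal John constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge3$ and $3\le m\le\infty$, the sphere $\bS^n$ carries $m$ Lakes of Wada which are John domains and $\sK(n)$-quasiconformal images of a ball. For finite $m$, the smallest possible John constant is comparable to $(m\log m)^{1/(n-1)}$.
\end{abstract}

\maketitle
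\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A continuum $X$ in a connected manifold $M$ is a \emph{Wada continuum} if $M\setminus X$ has three or more components and $X$ is the boundary of each of them. The components are called \emph{Lakes of Wada}, or simply lakes. Planar examples go back to Brouwer \cite{Brouwer} and Yoneyama \cite{Yoneyama}; for higher dimensions see Luba\'nski \cite{Lubanski}.

Pankka and Wu \cite[Theorem 1.1]{PW} recently showed that, for $n\ge3$ and finite $m\ge3$, there is a Wada continuum in $\bS^n$ whose $m$ lakes are John domains quasiconformal to a ball. They also showed that planar lakes cannot be John domains. In their theorem, both the distortion and the John constant depend on $m$ in an unspecified way.

In this article we show that the distortion can be made independent of $m$, and we find the exact order of growth of the John constant.

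\begin{theorem}\label{thm:finite}
For each $n\ge3$ there are constants $\sK=\sK(n)$ and $A=A(n)$ such that the following hold for every integer $m\ge3$.
\begin{enumerate}
\item There is a Wada continuum in $\bS^n$ with exactly $m$ lakes, each of which is $\sK$-quasiconformal to $B^n(0,1)$ and is an $A(m\log m)^{1/(n-1)}$-John domain.
\item If $m$ mutually disjoint $C$-John domains in $\bS^n$ have the same boundary, then $C\ge A^{-1}(m\log m)^{1/(n-1)}$.
\end{enumerate}
\end{theorem}

With the same distortion there may be infinitely many lakes. Their possible John constants are characterized, up to a common factor, by a summability condition.

\begin{theorem}\label{thm:infinite}
Let $n\ge3$ and $C_1,C_2,\ldots\ge1$. The following are equivalent.
\begin{enumerate}
\item For some $B\ge1$, there are mutually disjoint domains $\Omega_1,\Omega_2,\ldots$ in $\bS^n$ with the same boundary such that $\Omega_i$ is a $BC_i$-John domain.
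\item For some $B\ge1$, there is a Wada continuum in $\bS^n$ with lakes $\Omega_1,\Omega_2,\ldots$ such that $\Omega_i$ is a $BC_i$-John domain and is $\sK(n)$-quasiconformal to $B^n(0,1)$.
\item $\sum_i C_i^{-p}<\infty$ for some $p<n-1$.
\end{enumerate}
\end{theorem}

Both theorems follow from two results on compact manifolds. The first extends \cite[Theorem 1.2]{PW}, in which the number of lakes equals the number of boundary components.

\begin{theorem}\label{thm:manifold}
Let $n\ge3$ and let $M$ be a compact connected Riemannian $n$-manifold with boundary components $\Sigma_1,\ldots,\Sigma_{m_\partial}$, where $m_\partial\ge0$. There are constants $\sK=\sK(M)$ and $A=A(M)$ for the following. Let $0<\varepsilon\le1$, and let $(C_i)$ be a finite or infinite sequence in $[1,\infty)$, with at least $\max\{3,m_\partial\}$ terms, for which
\[
\sum_i C_i^{-(n-1-\varepsilon)}\le\varepsilon .
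\]
Then there is a Wada continuum $X\subset\interior M$, with one lake $\Omega_i$ for each index $i$, such that
\begin{enumerate}
\item $\Omega_i$ is an $A(C_i+A^{1/\varepsilon})$-John domain in $M$;
\item for $i\le m_\partial$, the lake $\Omega_i$ contains $\Sigma_i$ and is $\sK$-quasiconformal to $\Sigma_i\times[0,1)$; every other lake is $\sK$-quasiconformal to $B^n(0,1)$.
\end{enumerate}
\end{theorem}

The second result is a converse, and it gives $\varepsilon$ a geometric meaning.

\begin{theorem}\label{thm:lower}
Let $M$ be as above. Let $\Omega_1,\Omega_2,\ldots$ be two or more mutually disjoint domains in $M$ with the same topological boundary $X\subset\interior M$, and suppose that $\Omega_i$ is a $C_i$-John domain. Let $n-\varepsilon$ be the upper Minkowski dimension of $X$. Then $0<\varepsilon\le1$ and
\[
\sum_i C_i^{-(n-1-\varepsilon)}\le A(n)\,\varepsilon .
\]
\end{theorem}

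\begin{remark}
We do not know whether the term $A^{1/\varepsilon}$ can be omitted from Theorem \ref{thm:manifold}. It causes no loss in Theorems \ref{thm:finite} and \ref{thm:infinite}.
\end{remark}

We recall the definitions. A homeomorphism $f$ is \emph{$\sK$-quasiconformal} if, in the manifold interior, it belongs to $W^{1,n}_{\mathrm{loc}}$ and satisfies $\|Df\|^n\le\sK|J_f|$ almost everywhere. A domain $D\subsetneq M$ is a \emph{$C$-John domain}, $C\ge1$, if any $x,y\in D$ are the endpoints of a rectifiable curve $\gamma\subset D$ such that, for each $z\in\gamma$, one of the two parts into which $z$ divides $\gamma$ has length at most $C\dist(z,M\setminus D)$.

For a single $C$-John domain, the estimate $\varepsilon\ge C^{1-n}/A(n)$ is known; see Koskela and Rohde \cite{KR}. Theorem \ref{thm:lower} says that the contributions of different domains add up, and that each carries an additional factor $C_i^{\varepsilon}$. This factor produces the logarithm in Theorem \ref{thm:finite}.

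Several ideas in our construction come from earlier work. We take the cubical setting from \cite{PW}. The method of collapsing a tree of tubes with bounded distortion is used in \cite[Section 7]{PW} and by Drasin and Pankka \cite{DP}; tree-like quasiconformal balls appear already in V\"ais\"al\"a \cite{Vaisala}. Our routing lemma is a version of the theorem of Kolmogorov and Barzdin \cite{KB} on thick embeddings of graphs, see also \cite{GG}, and we prove it by the standard method of permutation routing \cite{BA}.

\subsubsection*{Outline of the proof}
The lakes in \cite{PW} trade cubes across a separating complex. We return instead to the scheme of \cite{Yoneyama}, in which canals are dug into a shrinking piece of land and no lake ever gives anything back. Each lake is then a tree of cells having finitely many shapes, and this bounds the distortion.

The difficulty is to pack the canals efficiently. At scale $r$, a $C$-John lake needs canals of length $r$ and width $r/C$. They must avoid the wider canals of about $\log C$ earlier scales, and the loss of a fixed factor at each of these scales would change the exponent $1/(n-1)$. We therefore dig $L$ consecutive widths at once, with $L$ comparable to $1/\varepsilon$, and place different widths in different shells. Thinner canals are only planned. They make their detours around all $L$ widths at the cost of a single bounded factor.

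\subsubsection*{Organization of the article}
Section \ref{sec:routing} contains the routing lemma and Section \ref{sec:crosses} the quasiconformal estimate. In Section \ref{sec:plans} we define plans and state the inductive step, which is proved in Section \ref{sec:evolution}. The four theorems above are proved in Section \ref{sec:Wada}.

\section{Routing in cubical complexes}\label{sec:routing}

Throughout, $n\ge3$, and $c\ge1$ denotes a constant which depends only on $n$ and may change from line to line.

\subsection{Preliminaries on cubical complexes}\label{sec:prelim}
Let $M$ be as in Theorem \ref{thm:manifold}. By \cite[Proposition 2.1 and Section 3.3]{PW}, there is a finite cubical $n$-complex $K$ of Euclidean unit cubes, whose space $|K|$ is a connected manifold, such that $M$ is bilipschitz equivalent to
\[
|K|\cup\bigl(|\partial K|\times[0,1]\bigr)
\]
with its polyhedral metric. Here the collar is attached along $|\partial K|\times\{1\}$. For the proof of Theorem \ref{thm:manifold} we identify $M$ with this space.

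A \emph{triadic cube} is one of the cubes obtained by dividing an $n$-cube of $K$ into $3^{kn}$ equal cubes, $k\ge0$. Faces are always $(n-1)$-dimensional. Two cubes with disjoint interiors are \emph{adjacent} if a face of one lies in a face of the other. A \emph{path} is a finite sequence of cubes in which consecutive terms are equal or adjacent; its \emph{length} is the number of terms. A family of cubes is \emph{adjacently connected} if any two members are joined by a path in the family. A family of paths has \emph{congestion at most $\mu$} if no cube occurs in it more than $\mu$ times in total. Objects are \emph{spread evenly} over a set of places if the numbers received by any two places differ by at most one.

If a cube is tiled by finitely many triadic cubes, the tiles containing a given point are adjacently connected. Hence so are the tiles which meet a given connected set.

\subsection{A routing lemma}
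Let $1\le h\le r$ be integers. A \emph{box} is a copy of $[0,h]\times[0,r]^{n-1}$, divided into unit cubes. Its \emph{walls} are the faces perpendicular to an edge of length $r$; for $h=r$ all faces are walls. A \emph{run} is a path in a box which moves monotonically in one coordinate direction.

\begin{lemma}\label{lem:routing}
Consider a union of at most $\kappa$ congruent boxes which is connected through common walls. Suppose we are given finitely many pairs of unit cubes, each cube having a face on a wall of its box, and that no cube occurs more than $\mu$ times, $\mu\ge1$. Then the pairs can be joined by paths with congestion at most $c(n,\kappa)\mu$, each of which is a concatenation of at most $c(n,\kappa)$ runs.
\end{lemma}

\begin{proof}
Suppose first that $\kappa=1$. Label the unit cubes by positive integer coordinates, and let $H$ be the bottom layer $x_n=1$. We lead a cube in the top layer straight down to $H$. A cube on a wall perpendicular to the direction $\alpha<n$ is led first in the direction $\alpha$, until $x_\alpha=x_n$, and then down. For a fixed wall, different cubes use different rows and columns. Thus we may assume that all the given cubes are in $H$, with $2n\mu$ in place of $\mu$.

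By K\H{o}nig's theorem, a bipartite multigraph of maximal degree $d$ is a union of $d$ matchings. So it suffices to join each $x\in H$ to $\varphi(x)$, with congestion at most $c$, when $\varphi$ is a permutation of $H$.

Write $H=H'\times H''$, where $H''$ corresponds to one coordinate, and $x=(x',x'')$. The edges $(x',\varphi(x)')$, $x\in H$, form a regular bipartite multigraph of degree $\#H''$. Hence they have a proper coloring $\chi\colon H\to H''$, and
\[
x\mapsto(x',\chi(x))\mapsto(\varphi(x)',\chi(x))\mapsto\varphi(x)
\]
factors $\varphi$ into three permutations. By induction on the number of coordinates, $\varphi$ is a product of $2n-3$ permutations, each changing only one coordinate. For a permutation changing only $x_\alpha$, go up from $x$ to the height $x_\alpha$, move in the direction $\alpha$, and go down. Each row or column is used at most twice. This settles the case $\kappa=1$.

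In general there are at most $2n\kappa\mu hr^{n-2}$ pairs. For each pair choose a simple chain of boxes joining its members. Spread the crossings of each common wall evenly over its $hr^{n-2}$ unit faces, and apply the first case in each box.
\end{proof}

\section{Trees of crosses}\label{sec:crosses}

In this section we describe the domains which will serve as lakes.

Divide a triadic cube $q$ into $9^n$ equal cubes, called \emph{bricks}. The \emph{arm} towards a face of $q$ is the row of five bricks from the central brick to that face. Its \emph{end} is its intersection with the face. A \emph{cross} in $q$ is the union of the central brick and any number of arms. A cross is star-shaped with respect to each point of its central brick, and it is a PL $n$-ball.

\begin{definition}
A \emph{tree of crosses} is a family $(P_v)$ of crosses, indexed by the vertices of a finite or infinite rooted tree, such that
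\begin{enumerate}
\item crosses at distinct non-neighboring vertices are disjoint, and
\item if $v$ is not the root, then the intersection $e_v$ of $P_v$ with its parent is the end of an arm of one of these two crosses.
\end{enumerate}
The sets $e_v$ are \emph{windows}. The tree has \emph{ratio $\Delta$} if the sides of the bricks of neighboring crosses differ by a factor at most $\Delta$. Its \emph{domain} is the union of the interiors of the crosses and the relative interiors of the windows.
\end{definition}

The domain is open and connected. Let $I=[0,1]^n$, and let $T$ be the top face of $I$.

\begin{lemma}\label{lem:qc}
The domain $\Omega$ of a tree of crosses of ratio $\Delta$ has a $\sK(n,\Delta)$-quasiconformal map onto $\interior I$.

The same is true if the root is the cube $I$ instead of a cross, and has a single window, in the relative interior of $T$. In this case the map extends continuously by the identity to $\partial I\setminus T$.
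\end{lemma}

\begin{proof}
Let $U$ be the closure of $\partial I\setminus T$, and fix a PL homeomorphism $\psi\colon[0,1]^{n-1}\to U$. For each $k\ge0$ fix homotheties $g_{k,1},\ldots,g_{k,k}$, with ratios in $(0,1/2]$, such that the cubes $g_{k,l}(I)$ are mutually disjoint, lie in $I\setminus U$, and have their top faces in $T$. The closure $I_k$ of $I\setminus\bigcup_l g_{k,l}(I)$ is a PL ball. Its boundary contains the disjoint PL $(n-1)$-balls $U$ and $g_{k,l}(U)$.

Orient the crosses coherently along the tree. For each window choose a similarity $s_v\colon e_v\to[0,1]^{n-1}$ such that $\psi\circ s_v$ respects the orientations of $\partial P_v$ and $\partial I$. Let $v$ have children $v_1,\ldots,v_k$. Prescribe a map $\phi_v$ on the windows of $P_v$, which are mutually disjoint, by
\[
\phi_v=\psi\circ s_v\ \text{ on } e_v,\qquad
\phi_v=g_{k,l}\circ\psi\circ s_{v_l}\ \text{ on } e_{v_l}.
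\]
At the root we omit the first condition; if the root is $I$, we replace it by $\phi_v=\mathrm{id}$ on $U$. These embeddings respect the orientations of $\partial P_v$ and $\partial I_k$.

An orientation preserving PL embedding of finitely many disjoint $(n-1)$-balls from one PL $(n-1)$-sphere into another extends to a PL homeomorphism of the spheres. This follows from the disc theorem \cite[Chapter 3]{RS}, applied to one ball at a time, since $n-1\ge2$. After coning we obtain a PL homeomorphism $\phi_v\colon P_v\to I_k$. Up to similarity, the number of crosses with parametrized windows is bounded in terms of $n$ and $\Delta$. Thus all $\phi_v$ may be chosen $\sK(n,\Delta)$-quasiconformal.

Let $G_v=\mathrm{id}$ at the root and $G_{v_l}=G_v\circ g_{k,l}$. The maps $G_v\circ\phi_v$ agree on the windows and define an injective, locally PL map $\Omega\to\interior I$ with the same distortion bound. The cubes $G_v(I)$ meet $T$, and their diameters tend to zero with the generation of $v$. So each point of $\interior I$ lies in only finitely many of them, and the map is onto.
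\end{proof}

\section{Plans}\label{sec:plans}

A plan records the canals which are still too thin to be dug. We refer to the indices $i$ of the lakes as \emph{colors}. The parameters of the construction are numbers $0<\delta\le1$ and $\Lambda\ge1$, a positive integer $L$, and a positive integer $k_i$ for each color. We write
\[
N=3^L,\qquad p=n-1-\delta,\qquad \zeta=\sum_i3^{-pk_i},\qquad
\lambda_t=E+\frac{\theta}{L}\,3^{pt},
\]
where $E$ and $\theta$ are the constants of Theorem \ref{thm:evolution} below. Note that $p\ge1$.

A \emph{land} $W$ of side $\sigma$ is the union of an adjacently connected family of triadic cubes of side $\sigma$, called \emph{land cubes}. A \emph{chain} in a rooted forest is a sequence of vertices, each a child of the preceding one.

\begin{definition}
A \emph{plan} on $W$ is a rooted forest $F$ in which each vertex $v$ has a color $i$ and a \emph{rank} $t\in\{1,\ldots,k_i\}$, and is carried by a land cube $Q(v)$. Some roots of rank $1$ have a \emph{gate}, which is a face of $Q(v)$ not shared with another land cube. We require the following.
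\begin{enumerate}
\item[(P1)] A vertex has at most $3^n$ children. A child has the color of its parent, the same or an adjacent land cube, and the same or the next larger rank.
\item[(P2)] A land cube carries at most $\lambda_t$ vertices of rank $t$.
\item[(P3)] A chain of color $i$ and constant rank $t$ has at most $\Lambda3^{(1+\delta)(k_i-t)}$ vertices.
\item[(P4)] For each color $i$, each land cube carries a childless vertex of color $i$ and rank $k_i$. We fix one, and call it an \emph{outlet}.
\end{enumerate}
\end{definition}

A vertex of rank $t$ stands for a canal of width about $3^{-t}\sigma$. It is \emph{thick} if $t\le L$, and \emph{thin} otherwise. The rank of an edge is the rank of the child. By (P2), there are only finitely many vertices of each rank.

\begin{theorem}[Evolution of plans]\label{thm:evolution}
There are constants $E\ge2n$, $\theta\in(0,1)$ and $c_*\ge2/\theta$, depending only on $n$, for the following. Suppose that
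\begin{equation}\label{eq:parameters}
L\ge c_*/\delta,\qquad \Lambda\ge c_*,\qquad \zeta\le 1/(c_*L),\qquad k_i\ge2L\ \text{ for all } i.
\end{equation}
Let $F$ be a plan on a land $W$ of side $\sigma$. Then there are finitely many crosses in $W$, each a union of triadic cubes of side $\sigma/N$, such that the remaining cubes of this size in $W$ form a land $W'$, and there is a plan $F'$ on $W'$, with the following properties.
\begin{enumerate}
\item The crosses form mutually disjoint trees of crosses of ratio $3$, one for each tree of $F$ with a thick root, whose color they inherit. They lie in the interior of $W$, with one exception: if the root has a gate, then one arm of the root cross has its end in the relative interior of the gate.
\item Each cross has a rank $t\in\{1,\ldots,L\}$ and diameter between $3^{-t}\sigma/c$ and $c\,3^{-t}\sigma$. A root cross at a gate has rank $1$, and ranks do not decrease along chains. A chain of crosses of color $i$ and constant rank has at most $c\Lambda3^{(1+\delta)k_i}$ members.
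\item The trees of $F'$ correspond bijectively, with their colors, to the components of the subforest of thin vertices of $F$. If a component contains a root of $F$, its tree has no gate. Otherwise its tree has a gate, which is a face of a brick in a cross coming from the same tree of $F$.
\item Let $v\in F$ have color $i$ and rank $t$. If $t\le L$, then $Q(v)$ contains a cross of color $i$. If $t>L$, then a land cube of $W'$ contained in $Q(v)$ carries a vertex of color $i$ and rank $t-L$.
\end{enumerate}
\end{theorem}

\section{Evolution of plans}\label{sec:evolution}

In this section we prove Theorem \ref{thm:evolution}. We rescale so that $\sigma=1$, and call the triadic cubes of side $1/N$ in $W$ \emph{cells}. The proof uses auxiliary constants $c_0,c_1$ and positive integers $a,b$. All constants depend only on $n$, and they are chosen in the order
\begin{equation}\label{eq:order}
c_0,\quad b,\quad c_1,\quad E,\quad a,\quad \theta,\quad c_*.
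\end{equation}

\subsection{Shells}
For $1\le t\le L$ let
\[
w_t=\max\{3^{-t-a},\,3^{b+2-L}\},
\]
and let $h_t$ be the least integer multiple of $w_t$ with $h_t\ge\lambda_tw_t^{n-1}$. Since $w_t\le3^{b+2-t}$,
\begin{equation}\label{eq:thickness}
\sum_{t=1}^Lh_t\le(E+1)\bigl(3^{-a}+L3^{b+2-L}\bigr)+\theta\,3^{(b+2)(n-1)}\le\frac16,
\end{equation}
provided that $a$ is large, $\theta$ is small, and $c_*$ is large. We fix $a$ and $\theta$ accordingly, in terms of $b$ and $E$.

Identify a land cube $Q$ with $[-\frac12,\frac12]^n$, and let $u(x)$ be the second largest of the numbers $|x_1|,\ldots,|x_n|$. Put $\rho_t=\frac16+h_1+\cdots+h_t$ and $\rho_{-1}=\rho_0=\frac16$. The \emph{shells} of $Q$ are the sets
\[
S_t=\{\rho_{t-1}\le u\le\rho_t\},\quad 1\le t\le L,
\]
together with $S_0=\{u\le\rho_0\}$ and $S_{L+1}=\{u\ge\rho_L\}$. With $w_0=w_1$ and $w_{L+1}=w_L$, the shell $S_t$ is a union of triadic cubes of side $w_t$, which we call \emph{blocks}. The blocks tile $Q$, and the tiling is invariant under all symmetries of $Q$. Hence the tilings of adjacent land cubes match, and the sides of any two adjacent blocks differ by a factor at most $3$.

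The shell $S_t$, $1\le t\le L$, meets a face of $Q$ in a set of area $(2\rho_t)^{n-1}-(2\rho_{t-1})^{n-1}\ge3^{-n}h_t$. Therefore
\begin{equation}\label{eq:room}
S_t\text{ has at least $3^{-n}\lambda_t$ blocks along each face of }Q.
\end{equation}

Whenever we subdivide an edge of a forest, the new vertices receive the color and the rank of that edge.

\begin{lemma}\label{lem:thick}
The forest of thick vertices has a subdivision $\widetilde F$ whose vertices can be placed in blocks so that
\begin{enumerate}
\item neighbors lie in equal or adjacent blocks, and each block holds at most $c_0$ vertices;
\item an original vertex $v$ of rank $t$ lies in a block of the shell $S_t$ of $Q(v)$ with a face on $\partial Q(v)$, and on the gate of $v$ if there is one;
\item an edge of rank $t$ is divided into at most $c_0/w_t$ edges, and the new vertices lie in blocks of side between $w_t/3$ and $9w_t$.
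\end{enumerate}
Here $c_0$ does not depend on the later constants in \eqref{eq:order}.
\end{lemma}

\begin{proof}
Assign to each thick vertex a face of its land cube, namely its gate if it has one. Spread the vertices of rank $t$ assigned to a face evenly over the blocks of $S_t$ along that face. At most $2\lambda_t$ edges of rank $t$ join two given adjacent land cubes. Spread them evenly over the pairs of blocks of the shells $S_t$ which face each other across the common face. It remains to join, in each $Q$ and for each $t$, certain pairs of blocks of $S_{t-1}\cup S_t$ lying along $\partial Q$. By \eqref{eq:room}, (P1) and (P2), each block occurs at most $c$ times in these pairs.

The set $Y=\{u=\frac16\}$ is the union of $4n(n-1)$ cubes of dimension $n-1$ and side $\frac13$, namely
\[
\{x_\alpha=\pm\tfrac16,\ \ \tfrac16\le\pm x_\beta\le\tfrac12,\ \ |x_\gamma|\le\tfrac16\text{ for }\gamma\ne\alpha,\beta\},\qquad\alpha\ne\beta,
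\]
with independent signs. These cubes are connected through common $(n-2)$-cubes. Indeed, this holds for those with a given $\beta$ and a given sign of $x_\beta$, because $n\ge3$, and one passes between such groups by exchanging the roles of $\alpha$ and $\beta$.

Let $\psi_\rho$ be the odd homeomorphism of $[-\frac12,\frac12]$ which sends $\frac16$ to $\rho$ and is affine on $[0,\frac16]$ and on $[\frac16,\frac12]$. Then
\[
\Phi(x,\rho)=(\psi_\rho(x_1),\ldots,\psi_\rho(x_n))
\]
is a $c$-bilipschitz map of $Y\times[\frac16,\frac13]$ onto $\{\frac16\le u\le\frac13\}$, with $u(\Phi(x,\rho))=\rho$. By \eqref{eq:thickness}, $\rho_L\le\frac13$.

In units of $w_t$, the product $Y\times[\rho_{t-2},\rho_t]$ is a union of boxes as in Lemma \ref{lem:routing}, and the part of it mapped into $\partial Q$ lies in their walls. Represent each block to be joined by the center of a face on $\partial Q$, pull these points back by $\Phi$, and apply Lemma \ref{lem:routing}. The image under $\Phi$ of each resulting path is a connected subset of $S_{t-1}\cup S_t$. Among the blocks meeting it, choose a simple path between the two given blocks. These blocks lie in shells $S_{t'}$ with $t-2\le t'\le t+1$, so their sides are between $w_t/3$ and $9w_t$. Hence the paths of rank $t$ have length at most $c/w_t$ and congestion at most $c$. Each block is used by at most four ranks, and the lemma follows.
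\end{proof}

\subsection{Digging}\label{sec:digging}
A \emph{cluster} is a component of the subforest of $\widetilde F$ spanned by the vertices in one block. For each edge of $\widetilde F$ between two different blocks, mark a point in their intersection. For each root with a gate, mark a point in the face of its block which lies on the gate. By Lemma \ref{lem:thick}(1), we may take the marked points to be distinct centers of triadic $(n-1)$-cubes of bounded relative size.

Since $n\ge3$, general position gives mutually disjoint connected polygonal graphs in each block, one for each cluster, which meet the boundary of the block exactly at the marked points of that cluster. Divide each block into $3^{bn}$ equal \emph{small blocks}. Up to similarity only finitely many configurations occur. We may therefore fix $b$, depending only on $n$ and $c_0$, so that no small block meets two of the graphs in its block, and each marked point is the center of a face of each small block containing it.

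For each cluster, take the small blocks of its block which meet its graph, and \emph{link} them along a spanning tree of their adjacency graph. Link also the two small blocks at the marked point of each edge. This produces a forest of distinct small blocks, with one tree for each tree of $\widetilde F$. We root each tree in the cluster of the old root, and at the marked point of the gate if there is one. In each small block of this forest, take the cross whose arms point to its links and to its gate, if any. The bricks of these crosses are called \emph{dug}.

Small blocks have side at least $3^{-b}w_L=9/N$, so bricks are unions of cells. Linked small blocks $q$ and $q'$ have a common face center, and their sides differ by a factor at most $3$. Thus the ends of the two corresponding arms lie in the interior of $q\cup q'$, and the two crosses intersect in the smaller end. The end of an arm pointing to a gate lies in the relative interior of the gate and meets no other small block. Since a cross meets the boundary of its small block only in the ends of its arms, property (1) of Theorem \ref{thm:evolution} follows.

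Give each cross the rank of the vertex of its cluster nearest to the root. We have $3^{-t-a}\le w_t\le3^{b+2-t}$, and a cluster gives at most $3^{bn}$ crosses. By (P3) and Lemma \ref{lem:thick}(3), a chain of crosses of color $i$ and rank $t$ has at most
\[
3^{bn}\cdot c_03^{t+a}\cdot\Lambda3^{(1+\delta)(k_i-t)}\le c\Lambda3^{(1+\delta)k_i}
\]
members. This proves (2). The first part of (4) is clear.

\subsection{Detours}
Let $W'$ be the union of the cells which are not in dug bricks. For a triadic cube $R$, let $\ell(R)$ be its side measured in cells. In the rest of this section, the constants $c$ do not depend on $E$, $a$, $\theta$ or $c_*$.

\begin{lemma}\label{lem:detour}
There is a map $\pi$ from the cells of $W$ to the cells of $W'$, which fixes the cells of $W'$ and keeps each cell in its land cube, with the following property. For equal or adjacent cells $x,y$ of $W$ there is a path $\pi(x,y)$ in $W'$ from $\pi(x)$ to $\pi(y)$, and
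\begin{enumerate}
\item the family of all these paths has congestion at most $c$;
\item $\pi(x,y)$ is a single step, unless some dug brick $o$ contains exactly one of $x$ and $y$, in which case its length is at most $c\,\ell(o)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ translate each dug brick onto a fixed corner brick of its small block. Then $\pi$ is at most $c$-to-one. If neither $x$ nor $y$ is dug, or if they lie in the same dug brick, then $\pi(x)$ and $\pi(y)$ are equal or adjacent, and we take a single step.

In the remaining case, say $x$ lies in a dug brick $o$ of a small block $q$, and $y$ lies outside $o$. Then $y$ is in $q$ or in a small block $q'$ linked to $q$. Each of $\pi(x)$ and $\pi(y)$ has a face on the boundary of its own brick.

Index the bricks of $q$ by $\{-4,\ldots,4\}^n$. Those with at least two nonzero coordinates are not dug, and they are adjacently connected since $n\ge3$. Any other undug brick is adjacent to one of them. If $q$ and $q'$ are linked and $q'$ is not the larger one, then a corner brick of $q'$ on $q\cap q'$ is adjacent to an undug brick of $q$. Hence the undug part of $q$, and also that of $q\cup q'$, is an adjacently connected union of at most $c$ equal triadic cubes of side comparable to that of $o$. Apply Lemma \ref{lem:routing} in each of these sets to the corresponding pairs $(\pi(x),\pi(y))$. A cell lies in at most $2n+1$ of the sets, so (1) and (2) follow.
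\end{proof}

In particular $W'$ is a land. To \emph{divert} a path of cells in $W$ is to replace each step $(x,y)$ by $\pi(x,y)$. Diverting multiplies the congestion of a family by at most $c$, and turns one step into at most $cN$ steps. Moreover, if $R$ is a triadic cube in a land cube, then
\begin{equation}\label{eq:run}
\text{a run in $R$ is diverted to a path of length at most } c\,\ell(R).
\end{equation}
Indeed, the bricks which the run enters or leaves are contained in $R$. They meet one row of cells in disjoint sets, so their sides add up to at most $\ell(R)$.

\subsection{The new plan}
We first enlarge $F$. Let $v(i,Q)$ be the outlet of color $i$ in the land cube $Q$. For each triadic cube $R\subset Q$ with $\ell(R)=3^\nu$, $0\le\nu<L$, add a vertex $v(i,R)$ of color $i$ and rank $k_i+L-\nu$. Its parent is $v(i,\widehat R)$, where $\widehat R\supset R$ is the triadic cube with $\ell(\widehat R)=3\ell(R)$. We call the added edges \emph{new} and the edges of $F$ \emph{old}.

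Next we place all vertices of rank greater than $L$ in cells. Let $m_k$ be the number of colors with $k_i=k$. For each $k$ and each $R$, including $R=Q$, spread the $m_k$ vertices $v(i,R)$ with $k_i=k$ evenly over the $\ell(R)^{n-1}$ cells along one face of $R$. For each $t>L$, spread the other vertices of rank $t$ carried by $Q$ evenly over the cells along one face of $Q$. We now represent the edges of rank greater than $L$ by paths of cells.

Consider first an old edge from a thick parent $v$ to a thin child. Then $v$ has rank $L$, and its block has side $w_L$ and a face on $\partial Q(v)$. Choose a cross of the cluster of $v$; its bricks are cells. Choose also an undug cell $g$ in the same small block, adjacent to the cross. The path of the edge begins at $g$ and first runs to $\partial Q(v)$ inside the block of $v$. These initial runs have congestion at most $3^nc_0$.

For each $t>L$, spread the old edges of rank $t$ between two adjacent land cubes evenly over the $N^{n-1}$ pairs of cells on their common face. Then Lemma \ref{lem:routing}, applied in each land cube, completes the paths of all old edges of rank $t$. Since $\lambda_{t-1}\le\lambda_t$, their congestion is at most $c(1+\lambda_tN^{1-n})$.

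For each $\widehat R$ with $\ell(\widehat R)=3^{\nu+1}$ and each $k$ with $m_k>0$, apply Lemma \ref{lem:routing} in $\widehat R$, viewed as a union of $3^n$ cubes. This gives paths for the new edges leaving the vertices $v(i,\widehat R)$ with $k_i=k$. Their congestion is at most $c(1+m_k3^{-\nu(n-1)})$.

Divert all these paths, move each vertex by $\pi$, and subdivide each edge along its diverted path. Delete the thick vertices. A path beginning at a cell $g$ as above now starts with a root carried by $g$, whose gate is a face shared by $g$ and the chosen cross. Finally lower all ranks by $L$. This defines $F'$.

Properties (3) and (4) of Theorem \ref{thm:evolution}, and (P1), are immediate from the construction. For a cell $y$ of $W'$, the vertex $v(i,y)$ is childless, has rank $k_i$, and is carried by $\pi(y)=y$. Thus (P4) holds.

\subsection{Completion of the proof}
It remains to verify (P2) and (P3). Vertices of rank $s$ in $F'$ come from old vertices and edges of rank $s+L$, and from new edges with $k_i=s+\nu$, where $0\le\nu<L$. Since $k_i\ge2L$, the latter occur only for $s>L$. Also
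\[
\sum_{\nu=0}^{L-1} m_{s+\nu}3^{-\nu(n-1)}\le3^{ps}\sum_km_k3^{-pk}=3^{ps}\zeta .
\]
Hence a cell carries at most
\begin{equation}\label{eq:load}
c_1\bigl(1+\lambda_{s+L}N^{1-n}+L\,\mathbf 1_{\{s>L\}}+3^{ps}\zeta\bigr)
\end{equation}
vertices of rank $s$. By \eqref{eq:run}, an old edge gives at most $c_1N$ vertices, and a new edge ending at $v(i,R)$ gives at most $c_1\ell(R)$ vertices. Here $c_1\ge n$ depends only on $n$, $c_0$ and $b$.

Set $E=2c_1$, and fix $a$ and $\theta$ as in \eqref{eq:thickness}. Then choose $c_*\ge\max\{c_1,2/\theta\}$ so large that \eqref{eq:parameters} implies \eqref{eq:thickness} and
\[
EN^{1-n}\le1,\qquad 3c_1\le N^\delta,\qquad 3c_1L^2\le\theta N,\qquad 3c_1\zeta\le\theta/L .
\]
We have $\lambda_{s+L}N^{1-n}=EN^{1-n}+N^{-\delta}\theta L^{-1}3^{ps}$, and $N\le3^{ps}$ for $s>L$. So \eqref{eq:load} is at most
\[
2c_1+\Bigl(\frac13+\frac13+\frac13\Bigr)\frac\theta L\,3^{ps}=\lambda_s,
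\]
which is (P2).

Consider a chain in $F'$ of color $i$ and rank $s$. If $s\le k_i-L$, it comes from a chain of rank $s+L$ in $F$. It therefore has at most
\[
c_1N\cdot\Lambda3^{(1+\delta)(k_i-s-L)}\le\Lambda3^{(1+\delta)(k_i-s)}
\]
vertices. If $s>k_i-L$, it comes from a single new edge, and has at most $c_13^{k_i-s}\le\Lambda3^{k_i-s}$ vertices. This is (P3), and Theorem \ref{thm:evolution} is proved. \qed

\section{Lakes of Wada}\label{sec:Wada}

\subsection{Proof of Theorem \ref{thm:manifold}}
Let
\[
\delta=\varepsilon/n,\qquad L=\lceil c_*/\delta\rceil\le2nc_*/\varepsilon,\qquad B=2nc_*^2,
\]
and let $\Lambda$ be $c_*$ plus the number of $n$-cubes of $K$. Let $k_i$ be the least integer with $k_i\ge2L$ and $3^{(1+\delta)k_i}\ge BC_i$. Since $p/(1+\delta)\ge n-1-\varepsilon\ge1$, we have
\[
\zeta\le\sum_i(BC_i)^{-(n-1-\varepsilon)}\le\varepsilon/B\le1/(c_*L).
\]
Thus \eqref{eq:parameters} holds. Moreover,
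\begin{equation}\label{eq:Ji}
J_i:=\Lambda3^{(1+\delta)k_i}\le\Lambda\bigl(9BC_i+3^{8nc_*/\varepsilon}\bigr).
\end{equation}

\subsubsection*{The first plan}
Let $W_0=|K|$. For each color $i$ take a spanning tree of the adjacency graph of the $n$-cubes of $K$, and attach to each vertex an outlet in the same cube. All these vertices have rank $k_i$. For $i>m_\partial$, root the spanning tree anywhere. For $i\le m_\partial$, root it at a cube with a face on $\Sigma_i\times\{1\}$, and precede it by a chain of vertices of ranks $1,\ldots,k_i-1$ in that cube. The first vertex of the chain has this face as its gate.

A cube carries at most $2n+2m_t\le2n+2\zeta3^{pt}\le\lambda_t$ vertices of rank $t$. The other conditions are clear, so we have a plan $F_0$. Theorem \ref{thm:evolution} now gives lands $W_0\supset W_1\supset\cdots$, where $W_j$ has side $N^{-j}$, and plans $F_j$ on them. We say that a cross of rank $t$ dug in the step from $W_j$ to $W_{j+1}$ has \emph{order} $\tau=jL+t$. Its diameter is comparable to $3^{-\tau}$.

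\subsubsection*{Quasiconformality}
By properties (1) and (3) in Theorem \ref{thm:evolution}, the crosses of color $i$ dug in the first $j$ steps, with the trees of $F_j$ of that color attached at their gates, form a single rooted tree. By (1), crosses dug at different steps meet only where an arm ends on a gate. By (2) and (3), two crosses meeting in this way have comparable sizes. Hence all the crosses of color $i$ form a tree of crosses of ratio at most $c$, which is nonempty by (4). Crosses of different colors are disjoint.

Let $\Omega_i$ be the domain of this tree. For $i\le m_\partial$, add to it the collar $\Sigma_i\times[0,1)$ and the relative interior of the arm end on the first gate, which we also regard as a window.

By Lemma \ref{lem:qc}, for $i>m_\partial$ the domain $\Omega_i$ is quasiconformal to a cube, and hence to a ball, with distortion depending only on $n$ in the polyhedral metric. For $i\le m_\partial$, apply the second part of the lemma with the collar cube behind the first gate as the root. Extending the map by the identity gives a quasiconformal map of $\Omega_i$ onto $\Sigma_i\times[0,1)$ with the same kind of bound.

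\subsubsection*{Common boundary}
The set $X=\bigcap_jW_j$ is a decreasing intersection of continua, so it is a continuum in $\interior M$. Each point of $\Omega_i$ has a neighborhood covered by at most two crosses or collars. Therefore it is not in $X$.

Conversely, a point outside $W_j$ has a neighborhood covered by the closed collars and the crosses of the first $j$ steps. It lies in at most two of these pieces. It cannot be on the relative boundary of a window, since there the two pieces fill at most three quarters of a small ball. So it is interior to one piece or lies in the relative interior of a window. Thus $M\setminus X=\bigcup_i\Omega_i$. The $\Omega_i$ are disjoint domains, so they are the components of $M\setminus X$, and their boundaries lie in $X$.

By (P4) and repeated use of property (4), each land cube of each $W_j$ contains crosses of all colors. Hence $X$ is the boundary of every $\Omega_i$.

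\subsubsection*{John property}
Let $x\in\Omega_i$ lie in a cross $P$. Let $\gamma_x$ be the polygonal curve from $x$ to the center of $P$, and then through the centers of the successive windows and crosses to the center of the root cross.

Since $P$ is star-shaped with respect to its central brick, each $z$ on the first segment satisfies $|z-x|\le c\dist(z,M\setminus\Omega_i)$. Let $z$ be a later point of $\gamma_x$, in a cross of order $\tau$. The lake contains a ball of radius $3^{-\tau}/c$ about the center of each window of that cross. Together with star-shapedness, this gives $\dist(z,M\setminus\Omega_i)\ge3^{-\tau}/c$. By property (2), the crosses visited earlier have order at least $\tau$, and at most $cJ_i$ of them have any given order. So the length of $\gamma_x$ up to $z$ is at most
\[
cJ_i\sum_{\tau'\ge\tau}3^{-\tau'}\le cJ_i\dist(z,M\setminus\Omega_i).
\]

For $i\le m_\partial$, the root cross has order $1$. We continue $\gamma_x$ through the center of the first window, vertically to $\Sigma_i\times\{\frac12\}$, and within this level to a fixed base point. For $x$ in the collar we use only the last two parts. The estimate persists, with a constant depending on $M$.

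The curves $\gamma_x\cup\gamma_y$ show that $\Omega_i$ is a $c(M)J_i$-John domain. The return to the Riemannian metric changes the distortion and the John constants by factors depending only on $M$. In view of \eqref{eq:Ji}, the theorem follows. \qed

\begin{remark}
If $M$ is closed, then $\sK$ may be taken to depend only on $n$. Indeed, after scaling, $M$ has sectional curvatures in $[-1,1]$ and injectivity radius at least $1$. By Bowditch \cite{Bowditch}, it is then bilipschitz equivalent to a complex of congruent regular simplices, with a constant depending only on $n$. The passage to cubes in \cite[Section 2]{PW} adds a distortion depending only on $n$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:lower}}
Let $d(x)=\dist(x,X)$ and $V(r)=\vol\{d<r\}$, so that
\[
\varepsilon=\liminf_{r\to0}\frac{\log V(r)}{\log r}\ge0.
\]
In a chart about a point of $X$, parallel segments from a ball in $\Omega_1$ to a ball in $\Omega_2$ all meet $X$. By Fubini's theorem $V(r)/r$ is bounded below for small $r$. Hence $\varepsilon\le1$.

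It suffices to prove the inequality for finitely many domains. Fix $y_i\in\Omega_i$. Choose $r_0>0$ so that $d(y_i)\ge4r_0$ for all $i$, and so that the exponential map at each point of $X$ is $2$-bilipschitz on the ball of radius $10r_0$. For $0<r\le r_0$, let
\[
D_i(r)=\{x\in\Omega_i\colon d(x)\ge r/(2C_i)\}.
\]

Let $z\in X$, and join a point of $\Omega_i\cap B(z,r)$ to $y_i$ by a John curve. For $2r<\rho<3r$, the curve meets the sphere $S(z,\rho)$ at a point $y$. Both parts of the curve have length at least $r$, so $r/C_i\le d(y)\le\rho$. The ball $B(y,d(y)/2)$ lies in $D_i(r)$, the function $d$ is comparable to $d(y)$ on it, and it meets $S(z,\rho)$ in area at least $d(y)^{n-1}/c$. Integration in $\rho$ gives
\[
r\le c\int_{D_i(r)\cap B(z,3r)}d^{1-n}.
\]
A maximal $6r$-separated subset of $X$ has at least $V(r)/(cr^n)$ points. Summing over it, we obtain
\begin{equation}\label{eq:key}
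r^{1-n}V(r)\le c\int_{D_i(r)}d^{1-n}.
\end{equation}

Fix $\alpha$ with $\varepsilon<\alpha\le\frac32$, so that $n-1-\alpha\ge\frac12$. For $0<s<r_0$ put
\[
H(s)=\int_s^{r_0}V(r)r^{-1-\alpha}\,dr.
\]
Multiply \eqref{eq:key} by $r^{n-2-\alpha}$ and integrate over $[s,r_0]$. A point $x$ belongs to $D_i(r)$ only if $r\le2C_id(x)$. Therefore
\[
H(s)\le c\,C_i^{\,n-1-\alpha}\int_{D_i(s)}d^{-\alpha}.
\]
The sets $D_i(s)$ are disjoint and lie in $\{d\ge s/\kappa\}$, where $\kappa=2\max_iC_i$. Split this set at $d=s$, and use $d^{-\alpha}=\alpha\int_d^\infty r^{-1-\alpha}\,dr$ on $\{d\ge s\}$. This yields
\begin{equation}\label{eq:sum}
H(s)\sum_iC_i^{-(n-1-\alpha)}\le c\bigl(\kappa^\alpha s^{-\alpha}V(s)+\alpha H(s)+r_0^{-\alpha}\vol M\bigr).
\end{equation}

For $s\le r_0/2$ we have $H(s)\ge s^{-\alpha}V(s)/c$, which is unbounded because $\alpha>\varepsilon$. Since $H$ is monotone, $H(s)\to\infty$ as $s\to0$. On the other hand, $H(s)=O(s^{-\beta})$ for every $\beta>\alpha-\varepsilon$. The quotient $s^{-\alpha}V(s)/H(s)$ is the derivative of $\log H$ with respect to $\log(1/s)$, so its lower limit as $s\to0$ is at most $\alpha-\varepsilon$. Dividing \eqref{eq:sum} by $H(s)$, we conclude that
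\[
\sum_iC_i^{-(n-1-\alpha)}\le c\bigl(\kappa^\alpha(\alpha-\varepsilon)+\alpha\bigr).
\]
Letting $\alpha$ decrease to $\varepsilon$ gives the inequality of the theorem. In particular $\varepsilon>0$. \qed

\subsection{Lakes of Wada in spheres}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $A_0\ge3$ be the constant $A$ of Theorem \ref{thm:manifold} for $M=\bS^n$. Apply that theorem with
\[
\varepsilon=\min\Bigl\{1,\frac{(n-1)\log A_0}{\log m}\Bigr\},\qquad
C_1=\cdots=C_m=C=(m/\varepsilon)^{1/(n-1-\varepsilon)}.
\]
Then $A_0^{1/\varepsilon}=\max\{A_0,m^{1/(n-1)}\}$ and $1/\varepsilon\le\log m$. Also $C^\varepsilon\le(m/\varepsilon)^\varepsilon\le2A_0^{n-1}$. Hence
\[
C^{n-1}=(m/\varepsilon)\,C^\varepsilon\le2A_0^{n-1}m\log m,
\]
and (1) follows.

For (2), Theorem \ref{thm:lower} gives $\varepsilon\in(0,1]$ with
\[
c\,C^{n-1}\ge m\,\frac{C^\varepsilon}{\varepsilon}\ge m(1+\log C).
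\]
In particular $m\le c\,C^{n-1}$, so that $\log m\le c(1+\log C)$. Thus $m\log m\le c\,C^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Clearly (2) implies (1), and (1) implies (3) by Theorem \ref{thm:lower}. Assume (3). We may suppose that $p\ge n-2$, and put $\varepsilon=n-1-p$. After multiplying all $C_i$ by a common constant, we have $\sum_iC_i^{-p}\le\varepsilon$. Since $C_i\ge1$, Theorem \ref{thm:manifold} with $M=\bS^n$ gives (2).
\end{proof}

\end{document}
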